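\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}

\begin{document}
\title{Quantum Cosmology With and Without Singularities:\\ A Sharp Criterion for Many Interacting Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been claimed that a Barrow zero universe removes the Big Bang, Big Crunch and Big Rip singularities from the model of many interacting universes (MIU). We show that the claim is false in general and determine when it is true. For any finite ensemble filled with mixtures of barotropic fluids we define a number $\lambda$, the radiation load, as the best constant in a nonlinear discrete Hardy inequality. When the sum of the curvature constants is negative, all solutions exist for all time if and only if $\lambda<1$ and there is no phantom fluid. For other curvatures the same criterion holds except possibly at $\lambda=1$. No empty universe and no strong energy condition are needed. We construct open sets of collapsing and of ripping solutions, and we estimate $\lambda$ within universal constants. For equal amounts of radiation, the threshold of large ensembles coincides with the quantum-mechanical threshold for the fall to the centre exactly when at least seven of the smallest universes are free of radiation.
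\end{abstract}

\section*{Preface}

This article asks how much matter a zero universe can hold back. The setting is the MIU model of A.~V.~Yurov and V.~A.~Yurov \cite{YY19,YY25}. The two theorems of \cite{YY25} assert that an ensemble containing a zero universe and an empty universe never reaches $a=0$ if the remaining matter obeys the standard energy conditions, and never suffers a Big Rip. Our results replace both assertions.

\begin{enumerate}
\item If the radiation load is below one and no fluid is phantom, every solution is regular at all times. The empty universe can be dropped, and dark energy is allowed (Theorem \ref{T1}(a)).

\item The threshold is sharp. Above it there are Big Crunch solutions, and apart from borderline values of the radiation they fill an open set (Theorem \ref{T1}(b,c)). Any amount of fluid with $w>1/3$ puts the ensemble above the threshold. Sec.~\ref{S:exact} gives an elementary counterexample to Theorem 1 of \cite{YY25}.

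\item The quantum potential does not prevent the Big Rip. One phantom universe can carry all the larger ones into it, including those that contain no phantom matter (Theorem \ref{T2}). This disproves Theorem 2 of \cite{YY25} and completes the criterion (Corollary \ref{C1}).

\item Up to constants independent of the size of the ensemble, the load is the largest mean amount of radiation among the $n$ smallest universes (Theorem \ref{T3}). The continuum Hardy constant is attained with seven radiation-free universes and is not attained with six (Theorem \ref{T4}).

\item If the interaction is written in the canonical variable $a^{3/2}$ of general relativity, the zero universe protects any amount of matter with $-1\le w<1$ (Corollary \ref{C2}).
\end{enumerate}

The limits of these results are as follows.

\begin{itemize}
\item The ensembles are finite, and the fluids have constant $w$ and non-negative density. We work within the MIU model and do not try to derive it from quantum gravity.
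\item The criterion tells whether \emph{all} solutions are regular. When it fails, regular and singular solutions may coexist.
\item We leave undecided the case in which the load is exactly one and the sum of the curvature constants is non-negative.
\end{itemize}

\section{Introduction}

\subsection{A Prelude on Worlds}

Hall, Deckert and Wiseman \cite{MIW} proposed to replace the wave function by finitely many classical worlds that repel each other. In one dimension their potential is a discretization of the Fisher information of the density of worlds. They bounded it from below in terms of the variance of the positions, and used its homogeneity to describe the spreading of a wave packet. Much of the later rigorous work concerns stationary configurations, for instance those of the oscillator \cite{ML,LS}. Chen and Wang \cite{CW} fixed one world at the origin to treat a stationary Coulomb problem, using a modified potential.

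A Friedmann universe has a single degree of freedom, so it can serve as such a world \cite{YY19}. The idea of \cite{YY25} was to add Barrow's solution $a\equiv0$ \cite{Barrow} to the ensemble. It then acts as a repulsive wall at zero scale factor. That paper also solved the case of one universe above the wall. It found that radiation beyond a certain amount, or a stiffer fluid, breaks through, and it placed an empty universe next to the wall to prevent this.

\subsection{A Prelude on Walls}

The wall is an inverse-square potential, and radiation contributes an inverse-square attraction. Under a simultaneous contraction of several universes the two scale in the same way. An empty universe between them changes a coefficient and cannot change the exponent. The outcome is thus decided by a best constant, as in the quantum-mechanical fall to the centre \cite{LL}. For many universes the constant depends on all their mutual distances, and a part of the ensemble may collapse while the rest stays regular. To our knowledge the only earlier result on this threshold is the one-universe calculation just mentioned.

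Our tools have familiar ancestors. The collapse argument uses the Lagrange--Jacobi identity in the manner of Glassey \cite{Glassey}. The Big Rip argument uses a multiplier of Morawetz type \cite{Morawetz} and a discrete version of the IMS localization formula \cite{CFKS}. The Appendix combines dynamic programming with the ground-state substitution used for linear discrete Hardy inequalities \cite{KPP}. All the estimates needed for the MIU potential are proved below.

Sec.~\ref{S:model} states the model and defines the load. Sec.~\ref{S:crunch} treats the singularities at $a=0$, and Sec.~\ref{S:exact} illustrates them with exact solutions. Sec.~\ref{S:rip} is devoted to the Big Rip. In Sec.~\ref{S:load} we estimate the load of large ensembles, and in Sec.~\ref{S:disc} we discuss the consequences. The sharp Hardy inequality is proved in Appendix \ref{A}.

\section{The Multiverse on the Scales}\label{S:model}

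We use units with $8\pi G/3=c=\hbar=1$ and number the universes from zero. Thus our $a_j$ is $a_{j+1}$ of \cite{YY25}, and $M=N-1$. Two conditions are assumed throughout.

\begin{condition}
The scale factors are ordered, $0=a_0<a_1<\dots<a_M$. As in \cite{YY25}, the zero universe $a_0\equiv0$ is a fixed boundary and has no equation of motion.
\end{condition}

\begin{condition}
Each universe contains finitely many (possibly no) non-interacting fluids with constant $w=p/\rho$ and non-negative density. Equivalently,
\[
W_j(a):=\tfrac12\rho_j(a)a^2=\sum_\alpha b_{j\alpha}a^{-\alpha},\qquad b_{j\alpha}\ge0,\quad \alpha=1+3w .
\]
\end{condition}

Radiation has $\alpha=2$. A universe is called \emph{phantom} if it contains a fluid with $w<-1$, that is, $\alpha<-2$. Put $u_j=1/(a_j-a_{j-1})$ and, for $1\le m\le M$,
\begin{equation}\label{U}
U_m=u_1^2+\sum_{j=1}^{m-1}(u_{j+1}-u_j)^2+u_m^2
=2\sum_{j=1}^m u_j^2-2\sum_{j=1}^{m-1}u_ju_{j+1}.
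\end{equation}
The quantum potential is $U=U_M$. The equations of \cite{YY25} and their constraint read
\begin{gather}
\ddot a_j=W_j'(a_j)-\frac{\partial U}{\partial a_j},\qquad j=1,\dots,M,\label{eom}\\
\tfrac12|\dot a|^2+U-\sum_jW_j(a_j)=E,\qquad E=-\tfrac12\sum_jk_j .\label{con}
\end{gather}
We allow $E$ to be any real number. From \eqref{U} and the Cauchy--Schwarz inequality,
\begin{equation}\label{basic}
a_j^{-1}\le u_1\le\sqrt{U_m},\qquad a_j^{-1}\le u_j\le\sqrt{mU_m}\qquad(j\le m).
\end{equation}
This gives a \emph{continuation principle}. If $|\dot a|$ and $U$ stay bounded on a finite time interval, the solution stays in a compact part of phase space and extends beyond that interval.

The amount of radiation in the $j$-th universe is
\[
\gamma_j=\lim_{a\to0}a^2W_j(a)\in[0,\infty].
\]
It is infinite exactly when a fluid with $w>1/3$ is present. The \emph{load} of the first $m$ universes is
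\begin{equation}\label{load}
\lambda_m=\sup_{0<a_1<\dots<a_m}\ \frac1{U_m}\sum_{j=1}^m\frac{\gamma_j}{a_j^2},\qquad \lambda_0=0 .
\end{equation}
By \eqref{basic} it is finite if and only if $\gamma_1,\dots,\gamma_m$ are finite. Letting $a_{m+1}\to\infty$ shows that $\lambda_m\le\lambda_{m+1}$. The load of the ensemble is $\lambda_M$.

Finally, let $W_j^+$ be the sum of the terms of $W_j$ with $\alpha<0$, and put
\[
K=1+\sum_jW_j^+(a_j).
\]
From now on $c$ and $C$ denote positive constants that may depend on $M$, $E$ and the matter. We write $f\asymp g$ if $f/g$ stays between two positive constants.

\section{The Last Straw: When the Wall Holds and When It Breaks}\label{S:crunch}

\begin{theorem}\label{T1}
{\rm(a)} If $\lambda_M<1$, every solution satisfies
\begin{equation}\label{energy}
|\dot a|^2+U\le CK .
\end{equation}
Hence no scale factor approaches zero while $a_M$ stays bounded. If no universe is phantom, every solution exists for all $t\in\mathbb R$. If all fluids have $w\ge-1/3$, then each universe $j\geq1$ also has $\inf_ta_j>0$, has bounded curvature and is causally geodesically complete.

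\smallskip
If $\lambda_M\ge1$, let $m$ be the least index with $\lambda_m\ge1$.

{\rm(b)} Suppose $\lambda_m>1$. For every $E$, the constraint surface contains a non-empty open set of data for which $a_1,\dots,a_m\to0$ at a finite time $T$, and
\[
a_m\asymp(T-t)^{2/(3(1+w))}.
\]
Here $w=1/3$ if $\gamma_m<\infty$. Otherwise $w$ is the largest parameter of state in universe $m$.

{\rm(c)} Suppose $\lambda_m=1$, and either $m<M$ or $E>0$. Then at least one solution has $a_1,\dots,a_m\to0$ in finite time.
\end{theorem}

The equations are invariant under time reversal, so each Big Crunch solution also gives a Big Bang solution.

\medskip\noindent{\bf The Proof of (a).} Choose $\epsilon>0$ with $\lambda_M+M\epsilon<1$. All exponents satisfy $\alpha\le2$, so $W_j\le(\gamma_j+\epsilon)a^{-2}+C+W_j^+$. By \eqref{basic} and \eqref{load},
\[
\sum_jW_j\le(\lambda_M+M\epsilon)U+CK,
\]
and \eqref{con} gives \eqref{energy}. In particular $a_1^{-2}\le CK$.

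Without phantom matter $K\le C(1+|a|^2)$. Gronwall's inequality then bounds $|a|$ on finite intervals, and the continuation principle applies. If all $w\ge-1/3$, then $K=1$. Thus $\dot a_j$, $u_j$ and $1/a_j$ are bounded, and so is $\ddot a_j$ by \eqref{eom}. This bounds the curvature components $\ddot a_j/a_j$ and $(\dot a_j^2+k_j)/a_j^2$. Along a causal geodesic the derivative of $t$ with respect to the affine parameter is $(\kappa+P^2/a_j^2)^{1/2}$, with $\kappa\in\{0,1\}$ and constant $P$. It is bounded, which proves completeness. Q.E.D.

\medskip\noindent{\bf The Proof of (b) and (c).} Call the universes $1,\dots,m$ \emph{inner} and the others \emph{outer}. Put
\[
r^2=\sum_{j\le m}a_j^2,\qquad D=r\dot r,
\]
so that $r/\sqrt m\le a_m\le r$. Let $q=2$ if $\gamma_m<\infty$, and otherwise let $q$ be the largest exponent $\alpha$ in $W_m$. Fix $\sigma\in[1,2)$ such that every exponent $\alpha<2$ in the ensemble satisfies $\alpha\le\sigma$.

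\smallskip\noindent{\bf Step 1. The universes below the $m$-th are controlled.} We claim that for some $\epsilon>0$
\begin{equation}\label{coer}
\sum_{j<m}\frac{\gamma_j}{a_j^2}\le(1-\epsilon)U_m+\frac C{r^2}.
\end{equation}
Let $a_i-a_{i-1}$ be the largest inner gap. Then $u_i\le C/r$, and $1/a_j\le C/r$ for $j\ge i$. Replacing $u_i$ by zero splits the quadratic form $U_m$ into $U_{i-1}$ (with $U_0=0$) and a non-negative form. By \eqref{U} and \eqref{basic}, this replacement increases the form by at most $Cu_i\sqrt{U_m}$. Therefore
\[
\sum_{j<m}\frac{\gamma_j}{a_j^2}\le\lambda_{i-1}U_{i-1}+\frac C{r^2}
\le\lambda_{m-1}U_m+\frac{C\sqrt{U_m}}r+\frac C{r^2}.
\]
Since $\lambda_{m-1}<1$, Young's inequality gives \eqref{coer}.

\smallskip\noindent{\bf Step 2. Energy and virial.} We work in the region
\[
\mathcal B:\qquad r\le r_1,\qquad |a_j-j|\le\tfrac14,\quad|\dot a_j|\le1\quad(j>m),
\]
where $r_1\le1/2$ will be small. The constants below do not depend on $r_1$. In $\mathcal B$ we have $u_j\asymp1$ for $m<j\le M$. The potential $U$ equals $U_m-2u_mu_{m+1}$ plus a quadratic form in these $u_j$. So the constraint becomes
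\begin{equation}\label{inner}
\tfrac12|\dot a_{\rm in}|^2+U_m=E+\sum_{j\le m}W_j+2u_mu_{m+1}+O(1).
\end{equation}
Here and in \eqref{vir} the last two terms are absent if $m=M$.

For $j<m$ we have $W_j\le\gamma_ja_j^{-2}+CU_m^{\sigma/2}$, while $W_m\le Cr^{-q}$. Inserting \eqref{coer} and absorbing the lower powers of $U_m$, we get
\begin{equation}\label{apriori}
|\dot a_{\rm in}|^2+U_m\le Cr^{-q}.
\end{equation}
The vector field $\sum_{j\le m}a_j\partial/\partial a_j$ sends $u_j$ to $-u_j$ for $j\le m$. It sends $u_{m+1}$ to $a_mu_{m+1}^2$ and annihilates the other $u_j$. Hence \eqref{eom} and \eqref{inner} give
\begin{equation}\label{vir}
\dot D=2E+\sum_{j\le m}\sum_\alpha(2-\alpha)b_{j\alpha}a_j^{-\alpha}
+2u_mu_{m+1}(1+a_mu_{m+1})+O(1).
\end{equation}
The outer universes satisfy
\begin{equation}\label{outer}
|\ddot a_j|\le C(1+u_m),\qquad j>m .
\end{equation}

\smallskip\noindent{\bf Step 3. The case $\lambda_m>1$.} Take an ordered unit vector $y\in\mathbb R^m$ with $\sum\gamma_jy_j^{-2}>U_m(y)$. Start with $a_{\rm in}=r_0y$ and $\dot a_{\rm in}=-vy$, and put the outer universes at rest at $a_j=j$. For small $r_0$ the constraint can be solved for $v>0$, and it gives $v^2>c_0r_0^{-q}$ with $c_0>0$ independent of $r_0$. So the constraint surface contains data with arbitrarily small $r$ such that
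\begin{equation}\label{data}
D<0,\quad D^2>c_0r^{2-q},\quad |a_j-j|<\tfrac18,\quad|\dot a_j|<\tfrac12\quad(j>m).
\end{equation}
These conditions are open. Consider any such data with $r(0)=r_0<r_1$.

By \eqref{basic} and \eqref{apriori}, the positive terms of \eqref{vir} are $O(r^{-q\sigma/2})$. Thus $\dot D\le Cr^{-\sigma}$ if $q=2$. If $q>2$, the term with $j=m$ and $\alpha=q$ dominates, and $\dot D\le-cr^{-q}$ for small $r_1$. While the solution lies in $\mathcal B$ and $D<0$, we may use $r$ as the variable, with $d(D^2)/dr=2r\dot D$. Integration gives
\[
D^2\ge c_0-Cr_0^{2-\sigma}\quad(q=2),\qquad
D^2\ge c_0r_0^{2-q}+c\,(r^{2-q}-r_0^{2-q})\quad(q>2).
\]
In both cases $D^2\ge cr^{2-q}$ if $r_1$ is small. So $D$ stays negative and, in view of \eqref{apriori},
\begin{equation}\label{rate}
-\dot r\asymp r^{-q/2}.
\end{equation}
Now \eqref{outer} gives $|\ddot a_j|\le C|\dot r|$ for $j>m$. The outer velocities and positions therefore change by at most $Cr_0$, and the solution cannot leave $\mathcal B$. By \eqref{apriori} it continues as long as $r$ is bounded away from zero. By \eqref{rate} it reaches $r=0$ at a finite time $T$, with $r\asymp(T-t)^{2/(q+2)}$. Since $q+2=3(1+w)$, this proves (b).

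\smallskip\noindent{\bf Step 4. The case $\lambda_m=1$.} Now $q=2$. By \eqref{coer}, $U_m$ is bounded along a maximizing sequence for \eqref{load} on the sphere $r=1$. Hence the supremum is attained at an ordered unit vector $y$. Start with $a_{\rm in}=r_0y$ and $\dot a_{\rm in}=+vy$, and with the same outer data as before. For small $r_0$, equation \eqref{inner} has a solution $v>0$. Indeed $\sum_{j\le m}W_j\ge U_m$ at this point, and either $u_mu_{m+1}\ge c/r_0$ or $m=M$ and $E>0$.

The double sum in \eqref{vir} is non-negative, and $u_m\ge1/r_1$ in $\mathcal B$. For small $r_1$ we thus have $\dot D\ge cu_m\geq c$ if $m<M$, and $\dot D\ge2E>0$ if $m=M$. So $r$ increases, and the time spent in $\mathcal B$ is at most $Cr_1$. Since $\sum_{j\le m}\gamma_ja_j^{-2}\le U_m$, equations \eqref{inner} and \eqref{apriori} give $|\dot a_{\rm in}|^2\le Cr^{-\sigma}$. If $m<M$, it follows that
\[
\int u_m\,dt\le CD\le Cr_1^{1-\sigma/2}.
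\]
By \eqref{outer} we can now fix $r_1$ so small that, for all small $r_0$, the solution stays in $\mathcal B$ until $r=r_1$. This happens at a time $\tau(r_0)\le Cr_1$.

By \eqref{apriori} the states reached at $r=r_1$ lie in a compact set. Choose $r_0\to0$ so that these states converge and $\tau(r_0)\to\tau$. Let $\tilde a(t)$ be the solution whose state at $t=0$ is the limit state. If it existed on $[-\tau,0]$, continuous dependence on the data would give $r_0\to\tilde r(-\tau)>0$, which is false. So $\tilde a$ has a finite past endpoint $T\geq-\tau$. On $(T,0]$ it is a limit of the time-shifted solutions above, so it lies in $\mathcal B$ and $\tilde r$ is non-decreasing. By \eqref{apriori} and the continuation principle, $\tilde r\to0$ as $t\to T$. Reversing time proves (c). Q.E.D.

\section{Small Companies: Some Exact Solutions}\label{S:exact}

For $M=1$ we have $U=2/a_1^2$, so $\lambda_1=\gamma_1/2$. This recovers the one-universe threshold of \cite{YY25}.

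Next take $M=2$ with the first universe empty, as \cite{YY25} requires. Then $U\ge2u_1u_2$ and $a_2=1/u_1+1/u_2\ge2/\sqrt{u_1u_2}$, with equality in both when $u_1=u_2$. Hence
\[
\lambda_2=\gamma_2/8 .
\]
The empty universe raises the critical amount of radiation from $2$ to $8$, and no further. An explicit solution above this threshold is
\begin{equation}\label{counter}
a_1=96^{1/4}\sqrt t,\qquad a_2=\tfrac32a_1,\qquad \rho_1=0,\qquad\rho_2=3p_2=\frac{405}{2a_2^4},
\end{equation}
with $k_1=-1$ and $k_2=+1$. To check it, note that $u_1=1/a_1$ and $u_2=2/a_1$. Therefore
\[
\frac{\partial U}{\partial a_1}=-\frac{\partial U}{\partial a_2}=\frac{24}{a_1^3},\qquad W_2'=-\frac{60}{a_1^3}.
\]
Equations \eqref{eom} require $\ddot a_1=-24/a_1^3$ and $\ddot a_2=-36/a_1^3$, and both hold. The three terms of \eqref{con} add up to $(39+6-45)/a_1^2=0=E$.

Solution \eqref{counter} meets all four conditions of \cite{YY25} and has a Big Bang at $t=0$. Its scale factors vanish at the same rate. This is the case for which the calculation is omitted in the proof of Theorem 1 of that paper.

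Sometimes singularities are unavoidable. For the whole ensemble, \eqref{vir} is the exact identity
\begin{equation}\label{trace}
\frac{d^2}{dt^2}\sum_ja_j^2=4E+\sum_j(\rho_j-3p_j)a_j^2,
\end{equation}
which does not contain the quantum potential. If all fluids have $w\ge1/3$ and $E\le0$, then $\sum a_j^2$ is concave. A positive concave function on $\mathbb R$ is constant. So every solution with non-constant $\sum a_j^2$ is singular in the past or in the future. For radiation and $E=0$, \eqref{trace} gives the relation $\sum a_j^2=At+B$ noted in \cite{YY25}. Solution \eqref{counter} shows that the constraint does not force $A=0$.

\section{The Phantom Strikes Back}\label{S:rip}

\subsection{One rip for all}

A classical phantom universe can reach infinite size in finite time \cite{CKW}. The argument of \cite{YY25} that this cannot happen in the MIU model applies its first theorem to an auxiliary ensemble with different matter. We have just seen that the first theorem fails, and the conclusion fails as well.

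\begin{theorem}\label{T2}
Let $\lambda_M<1$, suppose that some universe is phantom, and let $n$ be the largest index of a phantom universe.

{\rm(a)} For every $E$, the constraint surface contains a non-empty open set of data that end in a Big Rip: $a_n,\dots,a_M$ and $\rho_n$ tend to infinity at a finite time $T$.

{\rm(b)} Suppose the universes $j>n$ contain only fluids with $w\ge-1/3$. Then every solution either exists for all future time with $a_n$ bounded, or ends in such a Big Rip. If, in addition, the smallest $w$ of the ensemble occurs in universe $n$, then at every Big Rip
\[
a_j\asymp(T-t)^{-2/(3|1+w|)}\qquad\text{for all }j\ge n .
\]

{\rm(c)} If every universe is empty or contains only phantom fluids, then every solution ends in a Big Rip.
\end{theorem}

The difficulty is that the quantum force can point inwards and can be of order $U^{3/2}$. We show that a suitably weighted sum of the forces is bounded below by $-C\sqrt U$.

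\subsection{Five steps to the rip}

\noindent{\bf Step 1. A Morawetz inequality.} Let $g\in C^2[0,\infty)$ be non-decreasing, with $g(0)=0$ and bounded $g''$. We claim that
\begin{equation}\label{mor}
-\sum_jg(a_j)\frac{\partial U}{\partial a_j}\ge-2\|g''\|_\infty\sum_ju_j .
\end{equation}
Let $G_j\ge0$ be the mean of $g'$ over $[a_{j-1},a_j]$. The vector field $\sum g(a_j)\partial/\partial a_j$ sends $u_j$ to $-G_ju_j$. Let $Q\ge0$ denote the quadratic form \eqref{U} with $m=M$. The left side of \eqref{mor} equals
\begin{multline*}
4\sum_jG_ju_j^2-2\sum_{j<M}(G_j+G_{j+1})u_ju_{j+1}\\
=2Q\big(\sqrt{G_1}u_1,\dots,\sqrt{G_M}u_M\big)-2\sum_{j<M}\big(\sqrt{G_{j+1}}-\sqrt{G_j}\big)^2u_ju_{j+1}.
\end{multline*}
Comparing both means with $g'(a_j)$ gives
\[
\big(\sqrt{G_{j+1}}-\sqrt{G_j}\big)^2\le|G_{j+1}-G_j|\le\tfrac12\|g''\|_\infty\big(u_j^{-1}+u_{j+1}^{-1}\big),
\]
and \eqref{mor} follows.

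\smallskip\noindent{\bf Step 2. The outward momentum.} Fix such a $g$ with $g=0$ on $[0,1]$ and $g=1$ on $[2,\infty)$. Put
\[
J=\sum_jg(a_j)\dot a_j,\qquad F=\sum_j(W_j^+)'(a_j),\qquad K_{\rm ph}=\sum_{j\ \rm phantom}W_j^+(a_j).
\]
All terms of $F$ are non-negative, so \eqref{energy} gives
\begin{equation}\label{JK}
|J|\le C\sqrt K,\qquad\Big|\frac d{dt}\sqrt K\Big|\le CF .
\end{equation}
In $\dot J$, the terms $g'(a_j)\dot a_j^2$ are non-negative, and $g\,(W_j-W_j^+)'$ is bounded. Moreover $(1-g(a_j))(W_j^+)'(a_j)\le C/a_j\le C\sqrt K$. Together with \eqref{mor} this yields
\[
\dot J\ge F-C\sqrt K .
\]

Let $q_j>2$ be the highest power of $a$ in $W_j$ for a phantom universe, and put $\theta=1-1/\min q_j$. Then $\theta>1/2$. Suppose that
\begin{equation}\label{dom}
K\le C_1(1+K_{\rm ph})
\end{equation}
for a fixed $C_1$, and that $K$ is large. Some phantom universe then has $W_j^+\ge cK$, and for it $(W_j^+)'\ge c(W_j^+)^{1-1/q_j}$. Thus $F\ge cK^\theta$, which dominates $C\sqrt K$. So there is a $K_0$ such that, whenever \eqref{dom} holds and $K\ge K_0$,
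\begin{equation}\label{key}
\dot J\ge\tfrac12F,\qquad\dot J\ge cK^\theta\ge c'|J|^{2\theta},\qquad\dot J\ge c\Big|\frac d{dt}\sqrt K\Big| .
\end{equation}

Suppose that $J>0$ at some moment and that \eqref{key} holds from then on. Since $2\theta>1$, the solution ends at a finite time $T$. By \eqref{energy} and the continuation principle, $K$ is unbounded near $T$. The last inequality in \eqref{key} gives $J\ge c\sqrt K-C$. As $J$ increases, $J\to\infty$, and then $K\to\infty$ by \eqref{JK}. By \eqref{dom}, $K_{\rm ph}\to\infty$. Hence the largest phantom universe and all those above it become infinite: this is a Big Rip.

\smallskip\noindent{\bf Step 3. An open set of rips.} Consider the open region $J>J_0$, $a_M<\epsilon J$ of the constraint surface. Non-phantom universes have $W_j^+\le C(1+a_M^2)$. In this region, therefore,
\[
K\le K_{\rm ph}+C+C\epsilon^2K .
\]
For small $\epsilon$ this gives \eqref{dom}. For large $J_0$ we also have $K\ge K_0$ and
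\[
\dot a_M\le C\sqrt K<\epsilon cK^\theta\le\epsilon\dot J .
\]
So the region is invariant in forward time, and Step 2 shows that its solutions end in a Big Rip. It is not empty. Take $a_j=jL$ and equal positive velocities determined by \eqref{con}. Then $J\ge cL^{q_n/2}$, which is much larger than $a_M$ for large $L$. This proves (a).

\smallskip\noindent{\bf Step 4. The dichotomy.} Under the hypothesis of (b), $W_j^+=0$ for $j>n$, and $W_j^+\le C(1+a_n^2)$ for non-phantom $j<n$. Hence \eqref{dom} holds everywhere, and $K$ is bounded exactly when $a_n$ is. If $K$ is bounded, the solution exists for all future time.

Suppose $K$ is unbounded, and enlarge $K_0$ so that $K(0)<K_0$. Integrating \eqref{key} from the last time at which $K=K_0$, we find
\[
J\ge-C\sqrt{K_0}+c\big(\sqrt K-\sqrt{K_0}\big)\qquad\text{whenever }K>K_0 .
\]
So at some moment $J$ exceeds the bound $C\sqrt{K_0}$ that \eqref{JK} imposes at $K=K_0$. Since $J$ increases while $K\ge K_0$, the solution never returns to $K=K_0$. Step 2 now gives a Big Rip.

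For the rate, write $q=q_n$, which is by assumption the highest power in the ensemble. Near $T$ we have $K\asymp a_n^q$, $J\asymp\sqrt K$ and $F\asymp K^{1-1/q}$. Integrating
\[
\dot J\ge cJ^{2-2/q}\qquad\text{and}\qquad\Big|\frac d{dt}\sqrt K\Big|\le C\big(\sqrt K\big)^{2-2/q}
\]
up to $T$ gives matching upper and lower bounds, $\sqrt K\asymp(T-t)^{-q/(q-2)}$. So $a_n\asymp(T-t)^{-2/(q-2)}$. The inequality $|\dot a_M|\le C\sqrt K$ gives the same upper bound for $a_M$. Since $q-2=3|1+w|$, this proves (b).

\smallskip\noindent{\bf Step 5. No refuge.} In case (c), suppose that a solution does not rip. By (b) it exists for all $t\ge0$ with $K$ bounded. Then $|\dot a|$ and all $u_j$ are bounded, and $a_n\asymp1$. Define $J_L$ like $J$, but with $g(x)=L\tanh(x/L)$ and $L\ge1$. Then $\|g''\|_\infty\le1/L$ and $g(a_n)\ge\tanh a_n$. All $W_j'$ are non-negative, so \eqref{mor} gives $\dot J_L\ge c-C/L$, with constants independent of $L$. For large $L$ this contradicts the boundedness of $J_L$. Q.E.D.

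\medskip
An empty universe below a phantom one satisfies the hypotheses of Theorem 2 of \cite{YY25}. By part (c), all solutions of that ensemble rip. Theorems \ref{T1} and \ref{T2} together give the criterion announced in the Preface.

\begin{corollary}\label{C1}
Let $E>0$, or let $E$ be arbitrary and $\lambda_M\ne1$. All solutions of \eqref{eom}, \eqref{con} exist for all $t\in\mathbb R$ if and only if $\lambda_M<1$ and no universe is phantom.
\end{corollary}

\section{Seven Against the Singularity}\label{S:load}

It remains to evaluate the load of large ensembles. The first result covers an arbitrary distribution of radiation.

\begin{theorem}\label{T3}
Let $\displaystyle\bar\gamma=\max_{1\le j\le M}\frac{\gamma_1+\dots+\gamma_j}{j+1}$. Then, for every $M$,
\[
\frac{\bar\gamma}{4\pi^2}\le\lambda_M\le3\bar\gamma .
\]
\end{theorem}

The second is sharper, and concerns equal amounts of radiation. For $\nu\ge0$, let $\gamma_*(\nu)$ be the largest constant for which
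\begin{equation}\label{hardy}
U_M\ge\gamma_*(\nu)\sum_{j=\nu+1}^M\frac1{a_j^2}
\end{equation}
holds for all $M$ and all configurations. Suppose that $\gamma_j=0$ for $1\le j\le\nu$ and $\gamma_j=\gamma$ for $j>\nu$. If $\gamma<\gamma_*(\nu)$, the load is below one for every $M$. If $\gamma>\gamma_*(\nu)$, it exceeds one for all large $M$.

There is a natural guess for $\gamma_*$. The continuum counterpart of $U/M$ is $4\int(\psi')^2da$, where $\psi^2$ is the normalized density of universes. Hardy's inequality $4\int(\psi')^2\ge\int\psi^2/a^2$, for $\psi(0)=0$, then suggests the value $1$. This is also the threshold for the fall to the centre \cite{LL}. The guess is wrong for the single empty universe of \cite{YY25}, however large the ensemble.

\begin{theorem}\label{T4}
We have $\gamma_*(\nu)=1$ for $\nu\ge7$ and $\gamma_*(\nu)<1$ for $\nu\le6$. Moreover,
\[
\gamma_*(0)\ge\tfrac12,\qquad\tfrac45\le\gamma_*(1)<\tfrac67 .
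\]
\end{theorem}

Theorem \ref{T4} is proved in Appendix \ref{A}, independently of Theorem \ref{T3}.

\medskip\noindent{\bf The Proof of Theorem \ref{T3}.} We may assume that all $\gamma_j$ are finite. The numbers $a_j^{-2}$ decrease with $j$. Summation by parts, \eqref{basic} and the bound $\gamma_*(0)\ge1/2$ give
\[
\sum_j\frac{\gamma_j}{a_j^2}\le\bar\gamma\Big(\frac1{a_1^2}+\sum_j\frac1{a_j^2}\Big)\le3\bar\gamma U .
\]

For the lower bound, fix $j$ and put $P(x)=2(j+1)\sin^2\pi x$ on $[0,1]$. Define $f$ on $[0,j+1]$ by $f\big(\int_0^xP\big)=P(x)$. It vanishes at both ends. It is concave because $f'=2\pi\cot\pi x$ decreases, so $1/f$ is convex. Changing variables,
\[
\int_0^{j+1}(f')^2=\int_0^1\frac{(P')^2}P=4\pi^2(j+1),\qquad\int_0^{j+1}\frac1f=1 .
\]
Take $u_i=f(i)$ for $i=1,\dots,j$. The Cauchy--Schwarz inequality on each unit interval gives $U_j\le4\pi^2(j+1)$. Convexity gives $1/f(i)\le\int_{i-1/2}^{i+1/2}1/f$, so $a_j\le1$. Hence
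\[
\lambda_M\ge\lambda_j\ge\frac{\gamma_1+\dots+\gamma_j}{4\pi^2(j+1)} .\qquad\text{Q.E.D.}
\]

\section{Our Own Universe, and the Choice of Variable}\label{S:disc}

In ordinary units, black-body radiation at temperature $\Theta$ has
\[
\gamma=\frac{\pi^2}{30}\Big(\frac{a\,k_B\Theta}{\hbar c}\Big)^4 .
\]
For $\Theta=2.7$ K and $a=10^{26}$ m this is about $7\times10^{115}$. By Theorem \ref{T3}, such a universe can belong to an ensemble with load below one only if more than $10^{114}$ universes lie below it. Those universes must also be almost free of radiation on average. The protection offered by the zero universe is therefore real, but it asks a great deal of the ensemble.

The critical value $w=1/3$ comes from the Newtonian kinetic term $\dot a^2/2$ adopted in \cite{YY19,YY25}. Up to a constant factor, the reduced Einstein--Hilbert Lagrangian in cosmic time is instead
\[
L=\tfrac12a\dot a^2+\tfrac12\rho a^3-\tfrac12ka ,
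\]
and its canonical coordinate is $x=\frac23a^{3/2}$. Consider the variant of the model in which \eqref{U}--\eqref{con} are written for the $x_j$, with $W_j=\frac12\rho_ja_j^3-\frac12k_ja_j$ and $E=0$.

\begin{corollary}\label{C2}
In this variant, let all fluids have $-1\le w\le1$, and let $B_j/a_j^6$ be the density of the stiff component ($w=1$). If the load of the numbers $\gamma_j=2B_j/9$ is below one, then every solution exists for all time with positive scale factors. In particular, this holds for any amount of matter with $-1\le w<1$.
\end{corollary}

\noindent{\bf The Proof.} A fluid contributes a multiple of $x^{-2w}$ to $W_j$, and the stiff fluid contributes $2B_j/(9x^2)$. The curvature term is at most $C(1+x^2)$. Thus $W_j\le(\gamma_j+\epsilon)x^{-2}+C(1+x^2)$ for every $\epsilon>0$. The proof of global existence in Theorem \ref{T1}(a) uses only this upper bound. Q.E.D.

\medskip
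In this variant the wall scales like a density $a^{-6}$, as does the repulsive term obtained by affine quantization \cite{BDGM}. It removes the Big Bang of dust and radiation without any empty universe. Shear also scales like $a^{-6}$. We therefore expect an anisotropic extension to have a threshold of its own, but this is a conjecture that we have not proved.

\appendix
\section{Why Seven: The Proof of Theorem \ref{T4}}\label{A}

Put $u_0=0$, $\delta_j=u_j-u_{j-1}$ and $s_j=u_ja_j\ge1$. If $z=u_{j+1}a_j$, then
\begin{equation}\label{rec}
a_{j+1}=a_j\frac{z+1}z,\qquad s_{j+1}=z+1,\qquad\delta_{j+1}=\frac{z-s_j}{a_j}.
\end{equation}

\subsection{One universe at a time: the lower bounds}

Let $\phi(s)=2\beta s+\eta$. Using \eqref{rec} and expanding, we obtain
\begin{multline}\label{bell}
a_j^2(z+1)^2\Big[\delta_{j+1}^2+\frac{\phi(s_j)}{a_j^2}-\frac{\phi(s_{j+1})+\gamma}{a_{j+1}^2}\Big]\\
=(z+1)^2(z-s_j-\beta)^2+R(z),
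\end{multline}
where
\[
R(z)=(2\beta-\beta^2-\gamma)z^2+2(\beta-\beta^2+\eta)z+\eta-\beta^2 .
\]
Since $s_j\ge1$, the right side of \eqref{bell} is at least $\Gamma(z)^2+R(z)$, where $\Gamma(z)=(z+1)\max(1+\beta-z,0)$. We use three sets of parameters:
\[
\begin{array}{c|c|c|c}
\gamma&\beta&\eta&R(z)\\\hline
1/2&3/10&-1/10&(z^2+22z-19)/100\\
4/5&5/9&-1/9&(z^2/5+22z-34)/81\\
1&1&1/4&(2z-3)/4
\end{array}
\]
In each row $R$ increases on $z\geq0$, and $\Gamma$ is concave on $[0,1+\beta]$. We check that $\Gamma^2+R\ge0$.

\begin{itemize}
\item First row. We have $R>0$ for $z\ge1$. On $[0,1]$, $\Gamma^2\ge0.36>0.19\ge-R$.
\item Second row. We have $R>0$ for $z\ge14/9$. On $[0,1]$, $\Gamma^2\ge100/81>-R$. For $z=14/9-\zeta\in[1,14/9]$,
\[
81(\Gamma^2+R)\ge324\zeta^2-22\zeta+\tfrac{19}{45}>0,
\]
because the discriminant is $484-547.2<0$.
\item Third row. We have $R\ge0$ for $z\ge3/2$. On $[0,3/2]$, $\Gamma^2\ge25/16>3/4\ge-R$.
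\end{itemize}

So the bracket in \eqref{bell} is non-negative. Sum it over $j=\nu,\dots,M-1$, and use $\phi(s_M)>0$. For $1\le\nu\le M$ this gives
\begin{equation}\label{tele}
U_M-\gamma\sum_{j>\nu}\frac1{a_j^2}\ge\sum_{j\le\nu}\delta_j^2-\frac{\phi(s_\nu)}{a_\nu^2}.
\end{equation}
For $\nu=1$ the right side is $(1-\phi(1))/a_1^2$. In the first row it equals $1/(2a_1^2)$, so $\gamma_*(0)\ge1/2$. In the second row it vanishes, so $\gamma_*(1)\ge4/5$.

To obtain $\gamma_*(7)\ge1$ from the third row, we must prove
\begin{equation}\label{head}
a_7^2\sum_{j\le7}\delta_j^2\ge2s_7+\tfrac14 .
\end{equation}
Let $h_0=0$ and
\[
(h_1,\dots,h_8)=(100,\,165,\,217,\,262,\,302,\,338,\,371,\,401).
\]
We have
\[
\delta_j^2\ge(h_j-h_{j-1})\Big(\frac{u_j^2}{h_j}-\frac{u_{j-1}^2}{h_{j-1}}\Big).
\]
For $j=1$ this is an equality, with $u_0^2/h_0$ read as zero. For $j>1$ the difference of the two sides is $h_jh_{j-1}(u_j/h_j-u_{j-1}/h_{j-1})^2$. Summing,
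\[
\sum_{j\le7}\delta_j^2\ge\sum_{j\le7}\omega_ju_j^2+\frac{30}{371}u_7^2,\qquad\omega_j=\frac{2h_j-h_{j-1}-h_{j+1}}{h_j}.
\]
The values of $\omega_j$, and lower bounds for their cube roots, are
\[
\begin{array}{c|ccccccc}
\omega_j&\frac{35}{100}&\frac{13}{165}&\frac7{217}&\frac5{262}&\frac4{302}&\frac3{338}&\frac3{371}\\[3pt]\hline
\omega_j^{1/3}\ge&0.700&0.425&0.315&0.265&0.235&0.205&0.200
\end{array}
\]
The second line adds up to $2.345$. Since $a_7=\sum_{j\le7}1/u_j$, H\"older's inequality gives
\[
a_7^2\sum_{j\le7}\omega_ju_j^2\ge\Big(\sum_{j\le7}\omega_j^{1/3}\Big)^3\ge2.345^3>12.89 .
\]
Also $\frac{30}{371}s_7^2\ge2s_7-\frac{371}{30}>2s_7-12.37$. Adding the last two estimates proves \eqref{head}.

\subsection{A long tail: the upper bounds}

Fix $\nu\ge1$, the values $u_1,\dots,u_\nu$, and $\beta\in(0,1)$. Continue the sequence by the rule $\delta_{j+1}=\beta/a_j$ for $j\ge\nu$. In \eqref{rec} this means $z=s_j+\beta$. Hence $s_{j+1}=s_j+1+\beta$ and $a_j\asymp j^{1/(1+\beta)}$. In particular, $S=\sum_{j\ge\nu}a_j^{-2}$ is finite, and $Z_j=(s_j+\frac12)/a_j^2$ tends to zero. By \eqref{rec},
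\[
Z_j-Z_{j+1}=\frac1{a_j^2}\Big(1-\beta-\frac1{2(z+1)^2}\Big)\le\frac{1-\beta}{a_j^2},
\]
so $S\ge Z_\nu/(1-\beta)$.

To get a finite ensemble, stop at an index $l$ and let $u$ decrease linearly to zero in $l'$ further steps. These steps add $u_l^2/l'$ to the potential. Let $l'\to\infty$ and then $l\to\infty$. For $\gamma>\beta^2$, the infimum of $U_M-\gamma\sum_{j>\nu}a_j^{-2}$ over finite ensembles is then at most
\begin{align}
\sum_{j\le\nu}\delta_j^2&+\beta^2S-\gamma\big(S-a_\nu^{-2}\big)\notag\\
&\le\sum_{j\le\nu}\delta_j^2-\frac1{a_\nu^2}\Big[\frac{\gamma-\beta^2}{1-\beta}\Big(s_\nu+\frac12\Big)-\gamma\Big].\label{test}
\end{align}
Whenever \eqref{test} is negative, $\gamma_*(\nu)<\gamma$. We apply this three times.

\begin{itemize}
\item If $\gamma>1$, the bracket tends to infinity as $\beta\to1$. So $\gamma_*(\nu)\le1$ for all $\nu\geq1$.
\item For $\nu=1$, $u_1=1$, $\gamma=6/7$ and $\beta=5/8$, the right side of \eqref{test} is $1-113/112<0$. So $\gamma_*(1)<6/7$.
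\item For $\gamma=1$ the bracket tends to $2s_\nu$ as $\beta\to1$. Take $\nu=6$ and $u_j=h_j$. Then $\sum_{j\le6}\delta_j^2=21850$ and $a_6<0.0308$. Hence
\[
a_6\sum_{j\le6}\delta_j^2<673<676=2u_6,
\]
and \eqref{test} is negative for $\beta$ close to $1$. So $\gamma_*(6)<1$.
\end{itemize}

By its definition $\gamma_*(\nu)$ is non-decreasing in $\nu$, and Theorem \ref{T4} follows. Q.E.D.

\end{document}
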